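\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{questi}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Bs}{Bs}

\title{Non-termination of the anticanonical minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

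\begin{document}

\begin{abstract}
We show that the anticanonical minimal model program need not terminate, in any dimension $\geq 3$. For the blow-up of $\PP^3$ at nine suitable points on a skew quadrilateral, every run of the program is an infinite sequence of flips. We also construct an infinite run on a smooth rational threefold with big anticanonical divisor. Both threefolds carry an anticanonical divisor with simple normal crossings and are Frobenius split modulo all large primes.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a $\QQ$-factorial projective variety with klt singularities such that $-K_X$ is pseudo-effective. The \emph{anticanonical minimal model program} tries to make $-K_X$ nef by contracting or flipping the extremal rays of $\NE(X)$ on which $K_X$ is positive. On a Mori dream space this can always be done in finitely many steps. Gongyo, Okawa, Sannai and Takagi \cite{GOST} used this to answer, for such spaces, the questions of Schwede and Smith \cite{SS} on varieties of globally $F$-regular and $F$-split type. In general, however, a $K_X$-positive ray need not be contractible, and its contraction need not preserve klt singularities.

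Choi, Jang and Lee \cite{CJL} recently set up the program for an arbitrary $X$ as above, and for klt pairs. They call an extremal ray $R$ \emph{admissible} if $(K_X+D)\cdot R<0$ for a big divisor $D$ such that the triple $(X,0,D)$ is potentially klt. The latter means that $\inf_E\,(a(E;X)-\sigma_E(D))>0$, where $a(E;X)$ is the log discrepancy of a divisor $E$ over $X$ and $\sigma_E(D)$ is the asymptotic order of vanishing. In particular, $R$ is admissible as soon as
\begin{equation}\label{eqn:admissible}
 (K_X+D)\cdot R<0\quad\text{for a big effective $\QQ$-divisor $D$ such that $(X,D)$ is klt.}
\end{equation}
They prove that every $K_X$-positive admissible ray gives a divisorial contraction or a flip, whose target is again klt with pseudo-effective anticanonical divisor. The program repeats these steps for as long as such a ray exists. If it stops, then either $-K$ has become nef (an \emph{anticanonical minimal model}), or the remaining $K$-positive rays are all non-admissible (a \emph{non-admissible model}). Their description of the outcome is conditional on a positive answer to the following.

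\begin{questi}[{see \cite[\S 1]{CJL}}]\label{q:termination}
Does the anticanonical minimal model program terminate?
\end{questi}

\noindent
It does for surfaces, where every step lowers the Picard number. The purpose of this paper is to show that in dimension three the answer is negative, however the rays are chosen.

\begin{thmi}[Theorem~\ref{thm:quadrilateral}]\label{thmi:main}
Let $X$ be the blow-up of $\PP^3$ at $n\geq 9$ smooth points of a skew quadrilateral, with at least two points on each side. Then $-K_X$ is effective, and every run of the anticanonical minimal model program of $X$ is an infinite sequence of flips.
\end{thmi}

\noindent
Thus no run reaches an anticanonical minimal model or a non-admissible model. Here $-K_X$ has Iitaka dimension one. One might hope for better behaviour when $-K_X$ is big, but termination fails in that case too.

\begin{thmi}[Theorem~\ref{thm:big}]\label{thmi:big}
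There is a smooth projective rational threefold $X$ with $-K_X$ big whose anticanonical minimal model program has an infinite run.
\end{thmi}

Products with projective spaces give examples of both kinds in all higher dimensions (Corollary~\ref{cor:higher}). Both threefolds have a simple normal crossing divisor $B\in|-K_X|$ with a triple point, so they are of Calabi--Yau type and of globally $F$-split type (Remark~\ref{rmk:fsplit}). For every $\varepsilon>0$, our sequences are also infinite sequences of flips for the pair $(X,(1+\varepsilon)B)$. This should be compared with the termination of threefold flips for pairs with coefficients at most one and log canonical singularities \cite{Kawamata,Shokurov}.

We make no claim about the potentially klt varieties of Choi and Park \cite{CP}, whose anticanonical program is studied in \cite{KL,CJL}. The threefolds of Theorem~\ref{thmi:main} lie just outside this class (Remark~\ref{rmk:pklt}).

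Infinite sequences of small modifications of threefolds have appeared before. Lesieutre \cite{Lesieutre} found one on the blow-up of $\PP^3$ at nine very general points. It consists of flops, which are trivial for the canonical class. The infinite families of flips of Mori \cite{Mori} and of Hacking, Tevelev and Urz\'ua \cite{HTU} are governed by linear recurrences, as ours are, but their members are different threefolds and not successive steps of one program.

We now outline the proofs. All our flips take place along a configuration of double curves of $B$ whose dual complex is a triangulated annulus. We call it a \emph{belt} (\S\ref{s:belts}). The intersection numbers of its curves attach vectors in $\ZZ^3$ to the vertices of the universal cover of the annulus. This follows the model of Hirzebruch's periodic fan of a cusp \cite{Hirzebruch} and of the affine structures of Gross, Hacking and Keel \cite{GHK}. If the vectors escape to infinity at both ends, a minimum principle produces a $K$-positive curve in the belt, whatever the triangulation. Such a curve has a toric neighbourhood, in the spirit of Nicaise, Xu and Yu \cite{NXY}, and flipping it changes the triangulation but not the vectors (\S\ref{s:flips}). So the process cannot stop. The two examples are constructed in \S\ref{s:quadrilateral} and \S\ref{s:big}.

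\medskip
\noindent\emph{All varieties are defined over the complex numbers. Germs and branches are taken in the analytic topology.}

\section{Belts on threefolds}
\label{s:belts}

In this section we describe the configurations of curves along which the flips occur, and we determine the sign of the canonical class on them. The components of $B$ may acquire self-intersections during the program. For this reason we label local branches of $B$ and not its components.

\subsection{Periodic triangulations}

Let $\tau$ be the translation of the strip $\RR\times[0,1]$ by $(1,0)$. Let $I_+\subset\RR\times\{0\}$ and $I_-\subset\RR\times\{1\}$ be non-empty, discrete, $\tau$-invariant sets, and put $I=I_+\cup I_-$. By a \emph{triangulation} we mean a locally finite $\tau$-invariant triangulation of the strip with vertex set $I$. Its edges are arcs taken up to isotopy, and we identify edges and triangles with their sets of vertices. An edge is \emph{inner} if it is not contained in the boundary, and \emph{transversal} if it joins $I_+$ to $I_-$.

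The transversal edges form a sequence $(e_j)_{j\in\ZZ}$ in which any two consecutive terms are sides of a common triangle. The endpoints of $e_j$ go to infinity as $j\to\pm\infty$.

No triangle has two sides which are translates of each other. Indeed, two such sides would share a vertex, so all three vertices would lie on one boundary line. The third side would then span at least two periods and would cross its own translate.

An inner edge $e=\{x,y\}$ is a side of exactly two triangles. We shall always write them as
\[
 T=\{x,y,s\},\qquad T'=\{x,y,t\}.
\]
By the previous paragraph, $T$ and $T'$ are not translates of each other, and distinct translates of the quadrilateral $T\cup T'$ have no triangle in common. Replacing all translates of $\{x,y\}$ by those of $\{s,t\}$ therefore gives a new triangulation, the \emph{flip} at $e$.

\begin{defin}\label{def:marking}
A \emph{marking} of $I$ is a family of primitive vectors $v_i\in\Lambda=\ZZ^3$, $i\in I$, such that $v_{\tau i}=Mv_i$ for some $M\in\mathrm{GL}(\Lambda)$. It is \emph{expanding} if there are linear forms $h$ and $\ell$ on $\Lambda_\RR$ with the following properties:
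\begin{enumerate}[(i)]
\item $h(v_i)=1$ for $i\in I_+$ and $h(v_i)=-1$ for $i\in I_-$;
\item $\ell(v_i)>0$ for all $i$, and $\ell(v_i)\to\infty$ as $i$ goes to either end of the strip.
\end{enumerate}
\end{defin}

\noindent
Note that this definition does not involve a triangulation.

\subsection{Belts}

Fix a marking $(v_i)$. If $J\subset I$ is such that the $v_j$, $j\in J$, are linearly independent, we write $\sigma_J$ for the cone they span and $U_J$ for the corresponding affine toric threefold.

Let $X$ be a normal projective threefold and let $B\sim-K_X$ be a reduced divisor. Suppose that the branches of $B$ at a point $q$ are labelled by the elements of $J$. We say that $(X,B)$ has \emph{type $J$} at $q$ if the $v_j$, $j\in J$, are linearly independent and the germ $(X,q)$ is isomorphic to the germ of $U_J$ at a point of its closed orbit, in such a way that the branch labelled $j$ corresponds to the toric divisor of $v_j$. Because of $M$, this condition is unchanged when the labels are translated by $\tau$.

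\begin{defin}\label{def:belt}
Let $\cT$ be a triangulation. A \emph{belt of shape $\cT$} on $(X,B)$ is a curve $\Gamma=\bigcup C_e$, with components indexed by the inner edges of $\cT$ modulo $\tau$, together with distinct points $p_T$ indexed by the triangles modulo $\tau$, such that the following hold.
\begin{enumerate}[(a)]
\item Each $C_e$ is a smooth rational curve. Among the chosen points it contains exactly $p_T$ and $p_{T'}$, and it meets the other components only at these points.
\item The branches of $B$ at $p_T$ are labelled by the vertices of $T$, compatibly with $\tau$, and $(X,B)$ has type $T$ at $p_T$.
\item The germ of $B$ along $C_e$ has four components $D_x,D_y,D_s,D_t$, inducing the given labels at $p_T$ and $p_{T'}$. We have $C_e=D_x\cap D_y$, and $(X,B)$ has type $e$ at the remaining points of $C_e$.
\item For every inner edge $e$ and every $u\in\Lambda^\vee$, the Cartier divisor
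\[
 D(u)=\sum_{i\in\{x,y,s,t\}}\langle u,v_i\rangle D_i,
\]
defined near $C_e$, has degree zero on $C_e$.
\end{enumerate}
\end{defin}

\noindent
Along a belt, $X$ has quotient singularities, so the germs $D_i$ are $\QQ$-Cartier. For an inner edge $e$ we put
\[
 \alpha=D_s\cdot C_e,\qquad \beta=D_t\cdot C_e,\qquad
 \gamma=-D_x\cdot C_e,\qquad \delta=-D_y\cdot C_e .
\]
Then $\alpha,\beta>0$. Condition (d) and the equivalence $B\sim -K_X$ give
\begin{equation}\label{eqn:relation}
 \alpha v_s+\beta v_t=\gamma v_x+\delta v_y,
 \qquad
 K_X\cdot C_e=\gamma+\delta-\alpha-\beta .
\end{equation}

\begin{example}\label{ex:snc}
Suppose that $X$ is smooth and $B$ has simple normal crossings. Let $\Gamma$ be a cycle of smooth rational double curves of $B$, each containing exactly two triple points, namely the two nodes of $\Gamma$ on it. Every node gives a triangle of the dual complex of $B$. Glue consecutive triangles along the edges corresponding to the components of $\Gamma$, and assume that the result is an annulus. Its universal cover is a triangulation $\cT$ of the strip, all of whose inner edges are transversal.

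Here $\alpha=\beta=1$. Assign a basis of $\Lambda$ to the vertices of one triangle, and define the other vectors successively by $v_s+v_t=\gamma v_x+\delta v_y$. Every triangle then carries a basis. Since the relations are periodic, we obtain a marking, for which $\Gamma$ is a belt of shape $\cT$.
\end{example}

\subsection{The canonical class on a belt}

The next statement is the source of non-termination.

\begin{prop}\label{prop:positive}
Let $\Gamma$ be a belt on $(X,B)$ whose marking is expanding.
\begin{enumerate}[(a)]
\item There is an inner edge $e$ with $K_X\cdot C_e>0$.
\item For every such edge, $\gamma>0$ and $\delta>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write the transversal edges in order as $e_j=\{x_j,y_j\}$, and set $\mu_j=\frac12\ell(v_{x_j}+v_{y_j})$. These numbers are positive and tend to infinity as $j\to\pm\infty$. Let $\mu$ be their minimum, let $j$ be the largest index at which it is attained, and take $e=e_j=\{x,y\}$. Name $s$ and $t$ so that $s\in e_{j-1}$ and $t\in e_{j+1}$.

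Adding a multiple of $h$ to $\ell$ does not change any $\mu_k$. In this way we obtain a linear form $\ell'$ with $\ell'(v_x)=\ell'(v_y)=\mu$. The edge $e_{j-1}$ joins $s$ to $x$ or to $y$, and $e_{j+1}$ joins $t$ to $x$ or to $y$. Hence
\[
 \ell'(v_s)=2\mu_{j-1}-\mu\geq\mu,\qquad \ell'(v_t)=2\mu_{j+1}-\mu>\mu .
\]
Applying $\ell'$ to \eqref{eqn:relation} gives $(\gamma+\delta)\mu>(\alpha+\beta)\mu$, that is, $K_X\cdot C_e>0$.

(b) Applying $h$ to \eqref{eqn:relation} gives
\[
 |\gamma h(v_x)+\delta h(v_y)|\leq\alpha+\beta<\gamma+\delta .
\]
Thus $h(v_x)\neq h(v_y)$, and the inequality reads $|\gamma-\delta|<\gamma+\delta$.
\end{proof}

\section{Flips along a belt}
\label{s:flips}

We now show that the curves found in Proposition~\ref{prop:positive} can be flipped and that the belt survives. We do this analytically first, and then deal with projectivity and admissibility.

\subsection{Toric neighbourhoods}

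Let $\Gamma$ be a belt of shape $\cT$ on $(X,B)$, and let $C=C_e$ be a component with $\gamma,\delta>0$. Up to scaling, \eqref{eqn:relation} is the only relation among $v_x,v_y,v_s,v_t$, and its four coefficients are positive. These vectors therefore span a strictly convex cone over a quadrilateral with diagonals $\{x,y\}$ and $\{s,t\}$. Let $U$ be its affine toric variety. The two diagonals define small projective toric morphisms
\begin{equation}\label{eqn:toric-flip}
 V\longrightarrow U\longleftarrow V^+ ,
\end{equation}
each contracting a single smooth rational curve (see \cite{Reid}). The fan of $V$ has maximal cones $\sigma_T$ and $\sigma_{T'}$.

\begin{lemma}\label{lem:toric}
In this situation:
\begin{enumerate}[(a)]
\item every line bundle defined near $C$ and of degree zero on $C$ is trivial near $C$;
\item a neighbourhood of $C$ in $X$ is isomorphic to a neighbourhood of the compact curve of $V$, by an isomorphism taking each $D_i$ to the toric divisor of $v_i$.
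\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $r>0$ such that $rD_x$ and $rD_y$ are Cartier. The ideal $\cI=\cO(-rD_x)+\cO(-rD_y)$ has zero set $C$, and $\cI\otimes\cO_C\simeq\cO(r\gamma)\oplus\cO(r\delta)$ is ample. By Grauert's criterion \cite[\S 3]{Grauert}, a compact analytic set defined by an ideal with ample conormal bundle can be contracted to a point. Let $f$ be this contraction, defined on a neighbourhood of $C$. It is projective, because $D_s\cdot C>0$.

For small rational $\varepsilon>0$ the boundary $\Delta=(1-\varepsilon)(D_x+D_y)+\frac12(D_s+D_t)$ is klt near $C$, as it is locally toric with coefficients less than one. Moreover
\[
 (K_X+\Delta)\cdot C=\varepsilon(\gamma+\delta)-\tfrac12(\alpha+\beta)<0 .
\]
The relative Kawamata--Viehweg theorem for projective analytic morphisms \cite[\S 3]{Nakayama} gives $R^1f_*\cO=0$. By the exponential sequence, the Picard group of the germ of $X$ along $C$ injects into $H^2(C,\ZZ)$.

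(b) By (a) and Definition~\ref{def:belt}(d), each $D(u)$ is the divisor of a meromorphic function $g_u$ near $C$. We choose these functions for a basis of $\Lambda^\vee$ and extend by $g_{u+u'}=g_ug_{u'}$. At a point of type $J$, the function $g_u$ is a unit times the character $\chi^u$ of the local toric chart. In particular it is holomorphic for $u\in\sigma_J^\vee$, and we obtain a map to $U_J\subset V$. These maps agree outside $B$, so they glue to a map $\Phi$ from a neighbourhood of $C$ to $V$.

Let $u_0$ generate $\sigma_e^\perp\cap\Lambda^\vee$. The numbers $\langle u_0,v_s\rangle$ and $\langle u_0,v_t\rangle$ have opposite signs. In the charts at $p_T$ and $p_{T'}$, the appropriate one of $\chi^{\pm u_0}$ is a local coordinate on $C$. Hence $g_{u_0}|_C$ has one simple zero, one simple pole, and no other zeros or poles. So $\Phi$ maps $C$ isomorphically onto the compact curve of $V$.

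Let $q\in C$ have type $J$. The functions $g_u$ with $u\in\sigma_J^\vee\setminus\sigma_J^\perp$ generate the maximal ideal of $q$ if $J$ is a triangle, and the ideal of $C$ if $J=e$. In the second case, adding $g_{u_0}-g_{u_0}(q)$ gives generators of the maximal ideal. Thus $\Phi$ embeds the germ $(X,q)$ into the germ $(V,\Phi(q))$. The latter is reduced and irreducible of dimension three, so this embedding is an isomorphism. A local isomorphism which is injective on the compact set $C$ is injective on a neighbourhood of it. The assertion about the $D_i$ follows from $\Phi^*\chi^u=g_u$.
\end{proof}

Using Lemma~\ref{lem:toric}(b), we glue the diagram \eqref{eqn:toric-flip} into $X$. This gives bimeromorphic morphisms of normal compact complex spaces
\begin{equation}\label{eqn:flip}
 X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+\ }X^+ ,
\end{equation}
contracting $C$ and a curve $C^+$, respectively. Let $B^+$ be the strict transform of $B$. Let $\Gamma^+$ be the union of $C^+$ and the strict transforms of the other components of $\Gamma$. Then $X\setminus\Gamma\simeq X^+\setminus\Gamma^+$.

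\begin{lemma}\label{lem:new-belt}
The curve $\Gamma^+$ satisfies conditions (a)--(d) of Definition~\ref{def:belt} for the same marking and for the flip $\cT^+$ of $\cT$ at $e$.
\end{lemma}

\begin{proof}
We assign $C^+$ to the edge $\{s,t\}$, and the two torus-fixed points of $V^+$ to the triangles $\{x,s,t\}$ and $\{y,s,t\}$. Along $C^+$ all conditions hold because they hold on $V^+$. There $D(u)$ is the divisor of $\chi^u$.

The other branches of $\Gamma$ through $p_T$ and $p_{T'}$ are the toric curves of those sides of the quadrilateral $T\cup T'$ which are inner edges. In $V^+$, each of these curves is smooth and passes through the fixed point of the new triangle containing that side. Two such branches of one component of $\Gamma$ cannot be sent to the same fixed point, since no triangle of $\cT^+$ has two sides which are translates. This proves (a)--(c).

It remains to check (d) for an inner edge $e'=\{i,j\}$ common to $\cT$ and $\cT^+$. Identify $C_{e'}$ with its strict transform. Consider the restrictions to this curve of $\cO(D(u))$ before and after the modification. Away from the two marked points, both are the restriction of $\cO(\langle u,v_i\rangle D_i+\langle u,v_j\rangle D_j)$. Nothing changes at a marked point outside $C$. At a marked point on $C$, use the chart of Lemma~\ref{lem:toric} for the relevant translate of $e$. In it, the same meromorphic function $\chi^{-u}$ generates $\cO(D(u))$ before and after the modification. So the two restrictions are isomorphic, and the degree is still zero.
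\end{proof}

\subsection{Projectivity and admissibility}

To pass from the analytic modification to a step of the program, we need some global information.

\begin{defin}\label{def:good}
A quadruple $(X,B,\Gamma,G)$ is \emph{good} if
\begin{enumerate}[(i)]
\item $X$ is a normal projective threefold, $B\sim-K_X$ is reduced, and $\Gamma$ is a belt on $(X,B)$ with an expanding marking;
\item $X\setminus\Gamma$ is smooth;
\item the classes of the components of $\Gamma$ are linearly independent in $N_1(X)_\RR$;
\item $G$ is a Weil divisor with $\Bs|G|\subseteq\Gamma$ and $(K_X+G)\cdot C_e=0$ for all $e$.
\end{enumerate}
\end{defin}

\noindent
By (i) and (ii), such an $X$ has only quotient singularities. It is therefore $\QQ$-factorial and klt.

\begin{thm}\label{thm:step}
Let $(X,B,\Gamma,G)$ be good. Then $\NE(X)$ has a $G$-negative extremal ray. Every such ray is $K_X$-positive and admissible, and its contraction is small. If $X^+$ is the flip and $G^+$ is the strict transform of $G$, then $(X^+,B^+,\Gamma^+,G^+)$ is good.
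\end{thm}

\begin{proof}
\textbf{Step 1: the ray.} A curve on which $G$ is negative lies in $\Bs|G|$, and $G\cdot C_e=-K_X\cdot C_e$. Hence
\begin{equation}\label{eqn:cone}
 \NE(X)=\NE(X)_{G\geq0}+\sum_{K_X\cdot C_e>0}\RR_{\geq0}[C_e].
\end{equation}
By Proposition~\ref{prop:positive}(a), $G$ is not nef, so it is negative on some extremal ray. Let $R$ be any such ray. By \eqref{eqn:cone} it is spanned by a component $C=C_e$ with $K_X\cdot C>0$, and by (iii) it contains no other component of $\Gamma$. By Proposition~\ref{prop:positive}(b), the diagram \eqref{eqn:flip} is defined for $C$.

\medskip
\textbf{Step 2: projectivity.} Let $\mathcal C$ be the closed cone obtained by omitting $R$ from the right-hand side of \eqref{eqn:cone}. As $R$ is extremal, $\mathcal C$ meets the line $\RR[C]$ only at the origin, and its image in $N_1(X)_\RR/\RR[C]$ is closed and contains no line. So there is a nef Cartier divisor $L$ with $L^\perp\cap\NE(X)=R$. By Kleiman's criterion, $mL-G$ is ample for $m\gg0$.

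It follows that $L$ is big on every positive-dimensional subvariety not contained in $\Gamma$. It is also positive on the components of $\Gamma$ other than $C$. By Lemma~\ref{lem:toric}(a), $L=f^*L_Z$ for a line bundle $L_Z$ on $Z$, and we have shown that $L_Z^{\dim W}\cdot W>0$ for every positive-dimensional subvariety $W\subseteq Z$. The space $Z$ is Moishezon, hence a proper algebraic space \cite[Theorem~7.3]{Artin}. The Nakai--Moishezon criterion holds for such spaces \cite[Theorem~3.11]{Kollar}, so $L_Z$ is ample. Thus $Z$ is projective and $f$ is the contraction of $R$.

On $V^+$, the degrees of $D_x,D_y,D_s,D_t$ on $C^+$ are a positive multiple of $(\gamma,\delta,-\alpha,-\beta)$. Hence $-K_{X^+}\cdot C^+>0$. So $-K_{X^+}$ is $f^+$-ample, and $X^+$ is projective.

\medskip
\textbf{Step 3: admissibility.} Choose an ample divisor $H$ on $Z$ such that $-K_{X^+}+(f^+)^*H$ is ample. Let $\Delta^+\sim_\QQ-K_{X^+}+(f^+)^*H$ be a general effective $\QQ$-divisor with small coefficients, so that $(X^+,\Delta^+)$ is klt. Its strict transform $\Delta$ on $X$ is big. Since $f$ and $f^+$ are small, both $K_X+\Delta$ and $K_{X^+}+\Delta^+$ are pullbacks of $K_Z+f_*\Delta\sim_\QQ H$. Therefore $(X,\Delta)$ is klt and $(K_X+\Delta)\cdot C=0$.

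For small rational $\varepsilon>0$, the divisor $D=\Delta+\varepsilon B$ is big, the pair $(X,D)$ is klt, and
\[
 K_X+D\sim_\QQ f^*H-\varepsilon K_X .
\]
This divisor is negative on $R$, so \eqref{eqn:admissible} holds. Its strict transform on $X^+$ is $f^+$-ample, so $X^+$ is the flip of $R$.

\medskip
\textbf{Step 4: the new quadruple.} Conditions (i) and (ii) follow from Lemma~\ref{lem:new-belt} and the isomorphism $X\setminus\Gamma\simeq X^+\setminus\Gamma^+$. The same isomorphism identifies $|G|$ with $|G^+|$ and gives $\Bs|G^+|\subseteq\Gamma^+$. By Lemma~\ref{lem:toric}(a), a multiple of $K_X+G$ is the pullback of a line bundle on $Z$, which has degree zero on all components of $f(\Gamma)$. Pulling it back to $X^+$ completes the proof of (iv).

For (iii), take a linear relation among the components of $\Gamma^+$, and let $c_{e'}$ be the coefficient of the strict transform of $C_{e'}\neq C$. Pushing forward to $Z$ shows that $\sum c_{e'}C_{e'}$ has degree zero against every line bundle on $X$ pulled back from $Z$. By Lemma~\ref{lem:toric}(a), these are all the line bundles of degree zero on $C$. Hence $\sum c_{e'}[C_{e'}]\in\RR[C]$, and (iii) for $X$ gives $c_{e'}=0$ for all $e'$. The coefficient of $C^+$ then vanishes as well, because $X^+$ is projective.
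\end{proof}

\begin{cor}\label{cor:criterion}
Let $(X,B,\Gamma,G)$ be good. Then the anticanonical minimal model program of $X$ has an infinite run consisting of flips. If $G=-K_X$, then every run is of this kind.
\end{cor}

\begin{proof}
The first assertion follows by applying Theorem~\ref{thm:step} repeatedly. If $G=-K_X$, then $G$ remains the anticanonical divisor after each flip. The theorem then applies to every $K$-positive extremal ray at every stage, and it provides such a ray at every stage.
\end{proof}

\section{\texorpdfstring{Blow-ups of $\PP^3$}{Blow-ups of projective space}}
\label{s:quadrilateral}

Every skew quadrilateral in $\PP^3$ is projectively equivalent to the union of the lines $\{z_i=z_{i+1}=0\}$, $i\in\ZZ/4\ZZ$. It is the base locus of the pencil of quadrics spanned by $z_0z_2$ and $z_1z_3$. This pencil will confine all $K$-positive curves to a belt.

\begin{thm}\label{thm:quadrilateral}
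On the line $\{z_i=z_{i+1}=0\}$ choose $n_i\geq2$ distinct points, none of them a coordinate point, with $n_0+n_1+n_2+n_3\geq9$. Let $X$ be the blow-up of $\PP^3$ at these points. Then $|-K_X|$ contains a simple normal crossing divisor, and every run of the anticanonical minimal model program of $X$ is an infinite sequence of flips.
\end{thm}

\begin{proof}
Let $H$ be the pullback of a plane, $E$ the sum of the exceptional divisors, and $D_i$ the strict transform of $\{z_i=0\}$. Then $B=\sum D_i$ has simple normal crossings, and $C_i=D_i\cap D_{i+1}$ is the strict transform of the $i$-th line. Put $\Gamma=\bigcup C_i$. We have
\[
 D_0+D_2\sim D_1+D_3\sim 2H-E,\qquad -K_X\sim4H-2E\sim B .
\]
As $(D_0+D_2)\cap(D_1+D_3)=\Gamma$, we get $\Bs|-K_X|\subseteq\Gamma$. An exceptional divisor over a point of the $i$-th line meets $C_i$ and no other $C_j$, so the classes $[C_i]$ are independent. By Corollary~\ref{cor:criterion} with $G=-K_X$, it suffices to show that $\Gamma$ is a belt with an expanding marking.

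We use Example~\ref{ex:snc}. The vertices of the strip are numbered by $\ZZ$, with the even ones in $I_+$ and the odd ones in $I_-$, and $\tau$ acts by $i\mapsto i+4$. The triangles are $\{i,i+1,i+2\}$ and the inner edges are $\{i,i+1\}$. Since $D_i\cdot C_i=D_{i+1}\cdot C_i=1-n_i$, the marking is given by a basis $v_0,v_1,v_2$ and the recurrence
\begin{equation}\label{eqn:recurrence}
 v_{i-1}+v_{i+2}=(n_i-1)(v_i+v_{i+1}),
\end{equation}
where the index of $n_i$ is read modulo $4$. Linear forms on $\Lambda_\RR$ correspond to real sequences satisfying \eqref{eqn:recurrence}. The sequence $(-1)^i$ satisfies it, and this gives $h$.

Let $(\ell_i)$ be the solution with $\ell_0=\ell_1=\ell_2=1$. Its differences $d_i=\ell_{i+1}-\ell_i$ satisfy $d_0=d_1=0$ and
\[
 d_{i+1}-d_{i-1}=(n_i-2)(\ell_i+\ell_{i+1}).
\]
By induction in both directions, $\ell_i\geq1$ for all $i$, with $d_i\geq0$ for $i\geq0$ and $d_i\leq0$ for $i\leq1$. The inequality $n_i\geq3$ holds for at least one residue class of $i$. For $i$ in this class we get $d_{i+1}\geq2$ if $i\geq1$, and $d_{i-1}\leq-2$ if $i\leq0$. Hence $\ell_i\to\infty$ as $i\to\pm\infty$, and the marking is expanding.
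\end{proof}

\begin{example}
For $(n_i)=(3,2,2,2)$, the only $K_X$-positive curve is $C_0$, with normal bundle $\cO(-2)^{\oplus2}$. The first flip is the toric flip of the relation $v_{-1}+v_2=2v_0+2v_1$. It replaces $C_0$ by a curve of $A_1$-singularities. For $(n_i)=(2,2,2,2)$, on the other hand, $-K_X$ is nef. So the bound $n\geq9$ in Theorem~\ref{thmi:main} cannot be lowered.
\end{example}

\begin{remark}\label{rmk:pklt}
Let $S$ be a general member of the pencil spanned by $D_0+D_2$ and $D_1+D_3$. It is a smooth surface with $\cO_S(S)\simeq\cO_S(\Gamma)$, and $C_i^2=-n_i$ on $S$. The cycle $\Gamma$ is thus negative definite on $S$, so $h^0(\cO_S(mS))=1$ for $m\geq 0$. By induction, $h^0(X,\cO_X(mS))=m+1$. Hence every member of $|mS|$ is a sum of members of the pencil, and $-K_X\sim2S$ has Iitaka dimension one.

For the exceptional divisor $F$ of the blow-up of $C_i$, we get $\sigma_F(-K_X)=2=a(F;X)$. So the triple $(X,0,-K_X)$ is not potentially klt. It is potentially log canonical, because $(X,B)$ is log canonical.
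\end{remark}

\section{A threefold with big anticanonical divisor}
\label{s:big}

To make $-K_X$ big, we build a belt which is disjoint from one component of $B$, and we arrange for that component to be the pullback of a plane.

\begin{thm}\label{thm:big}
There is a good quadruple $(X,B,\Gamma,G)$ in which $X$ is a smooth projective rational threefold, $B$ has simple normal crossings, and $-K_X$ is big. In particular, the anticanonical minimal model program of $X$ has an infinite run.
\end{thm}

\begin{proof}
\textbf{Step 1: a toric threefold.} Let $b_1,b_2,b_3$ and $b_0=-b_1-b_2-b_3$ generate the rays of the fan of $\PP^3$. Let $X_0$ be given by the star subdivisions at $c=b_1+b_2+b_3$ and then at $c'=b_1+c$. Thus we blow up a point, and then a line in the exceptional plane. Write $H_i$ for the toric divisor of $b_i$. The five cones
\[
 \{c',b_1,b_2\},\quad\{c',b_2,c\},\quad\{c,b_2,b_3\},\quad\{c,b_3,c'\},\quad\{c',b_3,b_1\},
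\]
glued in this cyclic order, form an annulus with $c,c'$ on one boundary circle and $b_1,b_2,b_3$ on the other. The edges between consecutive cones give a cycle of five invariant curves, as in Example~\ref{ex:snc}. We denote this cycle and its strict transforms by $\Gamma$. We put the lifts of $c,c'$ in $I_+$, and we always take $x\in I_+$.

Let $\epsilon_i=\pm1$ for $i\in I_\pm$. A form $h$ as in Definition~\ref{def:marking} exists precisely when $\gamma-\delta=\epsilon_s+\epsilon_t$ for every inner edge. The relevant numbers on $X_0$ are as follows.
\[
\begin{array}{c|c|c|c|c}
 \{x,y\} & \text{relation} & (\gamma,\delta) & \epsilon_s+\epsilon_t & \text{required increase of }\delta\\ \hline
 \{c',b_2\} & b_1+c=c' & (1,0) & 0 & 1\\
 \{c,b_2\} & c'+b_3=2c-b_2 & (2,-1) & 0 & 3\\
 \{c,b_3\} & b_2+c'=2c-b_3 & (2,-1) & 0 & 3\\
 \{c',b_3\} & c+b_1=c' & (1,0) & 0 & 1\\
 \{c',b_1\} & b_3+b_2=c'-2b_1 & (1,-2) & -2 & 5
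\end{array}
\]

\medskip
\textbf{Step 2: blowing up curves.} The surface $H_1$ is a plane blown up at a point, and its exceptional curve corresponds to $\{c',b_1\}$. Let $Z_1\subset H_1$ be the strict transform of five general lines through that point.

For $i=2,3$, the surface $H_i$ is a plane blown up at a point and then at the tangent direction of its line of intersection with the first plane. The first exceptional curve corresponds to $\{c,b_i\}$ and the second to $\{c',b_i\}$. The lines through the point form a base-point-free system $\Sigma$ on $H_i$, of degrees $(1,0)$ on these two curves. The conics through the point with the given tangent direction form a base-point-free system $\Sigma'$, of degrees $(0,1)$. Let $Z_i$ be a general member of $|3\Sigma+\Sigma'|$.

The curves $Z_1,Z_2,Z_3$ are smooth and pairwise disjoint. They avoid the triple points of the toric boundary, and each $Z_i$ is transverse to the boundary components other than $H_i$. Let $X_1$ be the blow-up of $X_0$ along them. The strict transform of the toric boundary is an anticanonical divisor with simple normal crossings. For the edge $\{x,b_i\}$, the number $\gamma$ is unchanged, while $\delta$ increases by the number of points in which $Z_i$ meets the corresponding curve. This is the last column of the table. So on $X_1$ every inner edge satisfies $\gamma-\delta=\epsilon_s+\epsilon_t$ and $\gamma,\delta\geq1$.

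\medskip
\textbf{Step 3: blowing up points.} Choose a very ample divisor $A$ on $X_1$ such that $\cI_\Gamma(A)$ is globally generated. Let $P$ be the intersection of $\Gamma$ with a general member of $|2A|$. Let $X$ be the blow-up of $X_1$ at $P$, with total exceptional divisor $F$, and let $B$ be the strict transform of the boundary. The points of $P$ lie on double curves and are not triple points, so $B$ is again anticanonical with simple normal crossings.

None of the centres of our blow-ups is contained in $H_0$. Hence the strict transform of $H_0$ is the pullback of a plane in $\PP^3$. It is a component of $B$, so $-K_X\sim B$ is big. Every component of $\Gamma$ contains a point of $P$, so the components of $F$ show that the classes $[C_e]$ are independent.

\medskip
\textbf{Step 4: the marking.} In Step 3, the numbers $\gamma$ and $\delta$ of each edge increased by the same positive amount. So $h$ exists for the marking of $\Gamma\subset X$ given by Example~\ref{ex:snc}, and now $\gamma,\delta\geq2$.

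Let $\ell$ be the linear form equal to $1$ on the vectors of one triangle. Walk away from this triangle in either direction. We claim that all values of $\ell$ met along the way are at least $1$, and that the largest value $m$ on the current triangle is taken on the next transversal edge $\{x,y\}$. This is clear at the start. If it holds for $\{x,y,s\}$, then
\[
 \ell(v_t)=\gamma\ell(v_x)+\delta\ell(v_y)-\ell(v_s)\geq 2m+2-m=m+2 ,
\]
and $t$ lies on the following transversal edge. This proves the claim, and it shows that $\ell(v_i)\to\infty$ at both ends. The marking is therefore expanding.

\medskip
\textbf{Step 5: the divisor $G$.} We use the same letter for $A$ and its pullback to $X$. The ideal $\cI_P$ is generated by $\cI_\Gamma$ and a section of $\cO(2A)$, so $L=2A-F$ is base-point free. It has degree zero on the components of $\Gamma$.

Any other curve has positive degree against $L$. This is clear for curves in $F$. For the remaining ones it follows from $L=A+(A-F)$ and $\Bs|A-F|\subseteq\Gamma$. Hence the Stein factorization of the map given by $|L|$ is a birational morphism $\pi$ which is an isomorphism outside $\Gamma$, and $L$ is the pullback of an ample divisor by $\pi$. The sheaf $\pi_*\cO_X(-K_X+mL)$ is globally generated for $m\gg0$. For such $m$, the divisor $G=-K_X+mL$ satisfies Definition~\ref{def:good}(iv).

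Thus $(X,B,\Gamma,G)$ is good, and Corollary~\ref{cor:criterion} gives an infinite run.
\end{proof}

\begin{cor}\label{cor:higher}
In every dimension $d\geq3$ there is a smooth projective rational variety with effective anticanonical divisor for which every run of the anticanonical minimal model program is infinite. There is also one with big anticanonical divisor which has an infinite run.
\end{cor}

\begin{proof}
We may assume that $d>3$. Take the products of the threefolds of Theorems~\ref{thm:quadrilateral} and~\ref{thm:big} with $\PP^{d-3}$. For any threefold $X'$ occurring in a good quadruple, $\NE(X'\times\PP^{d-3})$ is the direct sum of $\NE(X')$ and a $K$-negative ray. So its $K$-positive extremal rays are those of $X'$. If $D$ satisfies \eqref{eqn:admissible} on $X'$, then the pullback of $D$ plus a small multiple of a hyperplane of the second factor satisfies it on the product. The corresponding flip is the product of the flip of $X'$ with $\PP^{d-3}$.
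\end{proof}

\begin{remark}\label{rmk:fsplit}
In both of our threefolds, $B$ is a reduced anticanonical divisor with three components meeting transversally at a point. This persists modulo all sufficiently large primes $p$. The $(p-1)$-st power of an equation of $B$ then defines a Frobenius splitting, up to a scalar \cite[Proposition~1.3.11]{BK}. Consequently, Frobenius splitting of the reductions does not imply termination of the anticanonical program, and it cannot take the place of the Mori dream space hypothesis in that step of \cite{GOST}.
\end{remark}

\begin{thebibliography}{GOST15}

\bibitem[Art70]{Artin}
M.~Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

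\bibitem[CJL26]{CJL}
S.~R.~Choi, S.~Jang, and D.-W.~Lee, \emph{Admissible extremal rays and the anticanonical minimal model program}, arXiv:2611.04145.

\bibitem[CP16]{CP}
S.~R.~Choi and J.~Park, \emph{Potentially non-klt locus and its applications}, Math. Ann. \textbf{366} (2016), 141--166.

\bibitem[GHK15]{GHK}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem[GOST15]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[Gra62]{Grauert}
H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Hir73]{Hirzebruch}
F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. (2) \textbf{19} (1973), 183--281.

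\bibitem[HTU17]{HTU}
P.~Hacking, J.~Tevelev, and G.~Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem[Kaw92]{Kawamata}
Y.~Kawamata, \emph{Termination of log flips for algebraic $3$-folds}, Internat. J. Math. \textbf{3} (1992), 653--659.

\bibitem[KL26]{KL}
D.~Kim and D.-W.~Lee, \emph{Structure of the anticanonical minimal model program for potentially klt pairs}, arXiv:2604.05369.

\bibitem[Kol90]{Kollar}
J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[Les14]{Lesieutre}
J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[Mor02]{Mori}
S.~Mori, \emph{On semistable extremal neighborhoods}, Higher dimensional birational geometry (Kyoto, 1997), Adv. Stud. Pure Math. \textbf{35}, Math. Soc. Japan, 2002, 157--184.

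\bibitem[Nak87]{Nakayama}
N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 551--590.

\bibitem[NXY19]{NXY}
J.~Nicaise, C.~Xu, and T.~Y.~Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. \textbf{155} (2019), 953--972.

\bibitem[Rei83]{Reid}
M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 395--418.

\bibitem[Sho96]{Shokurov}
V.~V.~Shokurov, \emph{$3$-fold log models}, J. Math. Sci. \textbf{81} (1996), 2667--2699.

\bibitem[SS10]{SS}
K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\end{thebibliography}

\end{document}
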